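\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\Rh}{\widehat R}
\newcommand{\frob}{\mathbf F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\title[Tight Closure and Absolute Integral Closure]{Tight Closure and Absolute Integral Closure in Characteristic Zero}
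\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In prime characteristic, tight closure equals the dagger closure of Hochster and Huneke, which is defined by elements of small order in the absolute integral closure. We show that in characteristic zero, in every dimension at least three, tight closure need not even be contained in dagger closure. In mixed characteristic, the same failure occurs for extended plus closure. Dually, the closure defined by canonical modules of alterations can be larger than tight closure modulo every large prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complete local domain and let $T^+$ be its absolute integral closure, that is, its integral closure in an algebraic closure of its fraction field. Fix a real valuation $\nu$ which is non-negative on $T^+$ and positive on the maximal ideal of $T$. The \emph{dagger closure} $J^\dagger$ of an ideal $J$ consists of those $z\in T$ for which there are elements $c\in T^+$, with $\nu(c)$ arbitrarily small, such that $cz\in JT^+$. \name{Hochster} and \name{Huneke} proved in \cite{HHdagger} that in prime characteristic, $J^\dagger$ is the tight closure $J^*$. Since Frobenius does not appear in the definition, they suggested dagger closure as a possible substitute for tight closure in characteristic zero and in mixed characteristic.

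The established theories of tight closure in characteristic zero pass through prime characteristic instead. This is true of the closures in \cite{HHzero}, the smallest of which is \emph{equational tight closure}. It is also true of the \emph{generic} and \emph{non-standard} tight closures of \name{Schoutens} \cite{SchNS}, and of his big Cohen-Macaulay algebra $\mathcal B(R)$ of a local $\mathbb C$-affine domain $R$ \cite{SchBCM}. This algebra is an ultraproduct of the rings $R_p^+$, where the $R_p$ are reductions of $R$ to characteristic $p$. It contains $R^+$, and $I\mathcal B(R)\cap R$ lies in the generic tight closure of $I$. The suggestion in \cite{HHdagger} thus raises the question whether, up to multipliers of small order, the subring $R^+$ already sees everything that reduction modulo $p$ sees.

There has been evidence that it does. \name{Roberts}, \name{Singh} and \name{Srinivas} \cite{RSS} constructed multipliers of small order which account for non-trivial tight closure relations in characteristic zero. \name{Brenner} and \name{St\"abler} proved that dagger closure is trivial in regular rings containing a field \cite{BSreg}. They also proved that for two-dimensional graded rings, its graded version equals solid closure \cite{BStwo}, and so contains tight closure \cite{HoSolid}. By an example of \name{Brenner} and \name{Katzman} \cite{BK}, this containment can be strict; the element they use lies in the tight closure modulo infinitely many primes, but not modulo almost all. To our knowledge, the containment itself has remained open beyond dimension two. We show that it is false.

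\begin{maintheorem}\label{T:A}
There exist a three-dimensional normal graded $\mathbb C$-domain $(R,\m)$ with an isolated singularity, a homogeneous $\m$-primary ideal $I$ and a homogeneous element $z$, all defined over a number field, with the following properties.
\begin{enumerate}
\item In every reduction of sufficiently large characteristic $p$, we have $z^p\in I^{[p]}$. In particular, $z$ lies in $I\mathcal B(R_\m)$ and in the equational, generic and non-standard tight closures of $I$.
\item The element $z$ does not lie in $(I\Rh)^\dagger$, for any choice of valuation.
\end{enumerate}
\end{maintheorem}

For graded rings, the dimension is optimal by \cite{BStwo}. The failure is a property of every absolute integral closure of dimension at least three.

\begin{maintheorem}\label{T:B}
Every complete local domain of dimension at least three which contains $\mathbb Q$ has a module-finite extension domain with an ideal $J$, primary to the maximal ideal, whose equational tight closure is not contained in $J^\dagger$.
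\end{maintheorem}

In mixed characteristic, the role of tight closure is now played by the \emph{extended plus closure} of \name{Heitmann} \cite{He}. Its definition allows an error modulo high powers of $p$, so that the closure of $J$ contains $T\cap\bigcap_m(J,p^m)T^+$. Multipliers of small order cannot absorb this error.

\begin{maintheorem}\label{T:C}
For infinitely many primes $p$, there exist a four-dimensional complete normal local domain $T$ of mixed characteristic $(0,p)$, an ideal $J$ and an element $z\in T$, such that $z\in(J,p^m)T^+$ for all $m$, but $z\notin J^\dagger$.
\end{maintheorem}

One can also approach tight closure from the dual side. \name{Epstein}, \name{McDonald}, \name{R.G.} and \name{Schwede} \cite{EMRS} introduced a \emph{canonical alteration closure} in characteristic zero, and showed that on parameter ideals it reduces to tight closure modulo large primes. For an ideal $J$ in a local $\mathbb C$-affine domain $S$, let us write $J^\omega$ for the set of all $z\in S$ such that
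\[
z\,\Gamma(Y,\omega_Y)\subset J\,\Gamma(Y,\omega_Y)
\]
for every regular alteration $Y\to\Spec S$. This closure errs in the opposite direction.

\begin{maintheorem}\label{T:D}
The ring $R$ of Theorem~\ref{T:A} has a homogeneous $\m$-primary ideal $I'$ and a homogeneous element $z'\in(I'R_\m)^\omega$, both defined over a number field, such that $z'$ lies outside the tight closure of $I'$ in every reduction of sufficiently large characteristic.
\end{maintheorem}

All four theorems come from one vector bundle $\cE$, a summand of the Hodge bundle of a compact Picard modular surface. It is described in Section~\ref{s:hodge}. In characteristic zero, a small ample twist of $\cE$ has no section on any cover, because such a section would violate \name{Bogomolov}'s theorem on one-forms. In characteristic $p$, the Frobenius pull-back of $\cE$ is a quotient of a de Rham bundle which does not depend on $p$, and so it has many sections. In Section~\ref{s:frob} we turn these sections into an ideal membership, and in Section~\ref{s:small} we show that the membership fails in $\Rh^+$, even approximately. Theorems~\ref{T:C} and~\ref{T:D} are proved in the last two sections.

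The two geometric facts just mentioned are classical; what is new is their use on closure operations. A related contrast between the characteristics, resting on \name{Bogomolov}'s Chern class inequality on surfaces of positive signature, underlies the recent non-existence results for small Cohen-Macaulay modules and lim Cohen-Macaulay sequences \cite{An,OAI,AC}. We do not use those results. We do not offer a description of tight closure which avoids prime characteristic, and we do not address the conjecture in \cite{SchBCM} that $I\mathcal B(R)\cap R$ is always the generic tight closure of $I$.

\subsection*{Remark on reduction modulo $p$}
All our data are defined over a number field, and our assertions in prime characteristic hold at all but finitely many of its primes. The approximations which define $\mathcal B(R_\m)$ and generic tight closure are base changes of such reductions \cite[\S4]{SchBCM}. Hence nothing depends on the choice of an ultrafilter.

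\section{Hodge Bundles}\label{s:hodge}

For an abelian scheme $\cA\to X$, we denote by $\cF$ the \emph{Hodge bundle} of invariant one-forms, and by $\cH$ the first relative de Rham cohomology. Both are vector bundles on $X$ whose formation commutes with base change. Numerical equivalence is denoted by $\equiv$.

\begin{proposition}\label{P:surface}
Over some number field $K$, there exist a smooth, projective, geometrically connected surface $X$, a very ample line bundle $L$, an abelian scheme $\cA\to X$, a direct summand $\cE$ of $\cF$ of rank two, a line bundle $\lambda$ and a point $o\in X(K)$, such that
\begin{enumerate}
\item there is an injective map $\cE\otimes\lambda\to\Omega^1_X$;
\item $\lambda\equiv5L$;
\item the fiber $\cA_o$ has complex multiplication.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to work over $\overline{\mathbb Q}$. Choose a Hermitian form in three variables over $\mathbb Q(\zeta_5)$ which has signature $(2,1)$ at one archimedean place and is definite at the other. Let $X_0$ be a connected component of the associated moduli space of polarized abelian varieties with $\mathbb Z[\zeta_5]$-action, at a sufficiently small level.

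We recall its standard properties (see \cite{Shi}, \cite[\S\S5, 8]{Ko}, and \cite[\S2.3.5]{Lan} for the Kodaira-Spencer map). The surface $X_0$ is smooth and projective, and it is a quotient of the complex two-ball by a torsion-free lattice, so that $K_{X_0}$ is ample. It carries a universal abelian scheme, and it has points with complex multiplication. The bundles $\cF$ and $\cH$ are direct sums of eigenbundles, indexed by the embeddings of $\mathbb Q(\zeta_5)$. At the two embeddings belonging to the indefinite place, the summands of $\cF$ are a bundle $\cE$ of rank two and a line bundle $\lambda$. One of the corresponding summands of $\cH$ is an extension of $\lambda^{-1}$ by $\cE$, and the Kodaira-Spencer map gives an isomorphism $\cE\otimes\lambda\cong\Omega^1_{X_0}$. Since the summands of $\cH$ carry flat connections, $\det\cE\equiv\lambda$. Hence $K_{X_0}\equiv3\lambda$ and $\lambda$ is ample.

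We now take a Bloch-Gieseker cover \cite[Theorem 4.1.10]{Laz}. Embed $X_0$ in a projective space by a power $\lambda^m$. Take the preimage of a general translate of $X_0$ under the map raising the coordinates to the power $5m$. This preimage is smooth by Kleiman's transversality theorem. Let $X$ be one of its components and put $L:=\cO_X(1)$. Then $X\to X_0$ is finite and surjective, and $\lambda^m$ pulls back to $L^{5m}$. Pull back all the data to $X$, and let $o$ lie above a point with complex multiplication. The first assertion holds because the pull-back of $\Omega^1_{X_0}$ injects into $\Omega^1_X$.
\end{proof}

We fix these data for the rest of the paper. Here is the property of $\cE$ that we need in characteristic zero.

\begin{lemma}\label{L:zero}
Over an algebraically closed field containing $K$, let $\rho\colon Y\to X$ be a surjective morphism from a smooth connected projective surface. Let $N$ be a line bundle on $Y$ with $N\equiv t\rho^*L-\Delta$, where $t<5$ is rational and $\Delta$ is an effective $\mathbb Q$-divisor. Then $H^0(Y,\rho^*\cE\otimes N)=0$.
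\end{lemma}

\begin{proof}
The map $\rho^*\Omega^1_X\to\Omega^1_Y$ is injective, since $\rho$ is generically \'etale. A non-zero section would therefore give a non-zero map
\[
\rho^*\lambda\otimes N^{-1}\longrightarrow\rho^*(\cE\otimes\lambda)\longrightarrow\Omega^1_Y.
\]
Its source is numerically equivalent to $(5-t)\rho^*L+\Delta$, and so is big. But by \name{Bogomolov}'s theorem \cite[Corollary 6.9]{EV}, an invertible subsheaf of $\Omega^1_Y$ has Iitaka dimension at most one.
\end{proof}

\subsection{The ring $R$ and the matrix $\Psi$}\label{s:data}
Put $R:=\bigoplus_{j\ge0}H^0(X,L^j)$ and let $\m$ be its homogeneous maximal ideal. This is a normal domain of dimension three with an isolated singularity. We keep the same notation after extending the base field. Choose forms $x,y,w\in R$ of degree one, without common zero on $X$, such that $x(o)=y(o)=0$. Then $R$ is finite over the polynomial ring $A:=K[x,y,w]$, and the subscheme $Z\subset X$ given by $x=y=0$ is finite. Write $Z=Z'\sqcup Z''$, with $Z'$ supported at $o$.

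Fix an integer $b\geq1$ so large that $\cE^\vee\otimes L^b$ is globally generated and that there is a form $h$ with
\[
\deg h=b+3,\qquad h(o)\neq0,\qquad h|_{Z''}=0.
\]
Choose $r$ global generators of $\cE^\vee\otimes L^b$, the first of which does not vanish at $o$. They exhibit $\cE\otimes L^{-b}$ as a subbundle of $\cO_X^r$. The quotient is in turn a subbundle of $(L^e)^{\oplus l}$, for some $e,l\geq1$. We get an exact sequence
\begin{equation}\label{eq:psi}
0\longrightarrow\cE\otimes L^{-b}\longrightarrow\cO_X^r\overset{\Psi}{\longrightarrow}(L^e)^{\oplus l},
\end{equation}
where $\Psi$ is an $l\times r$ matrix of forms of degree $e$. The cokernel of $\Psi$ is locally free, so that \eqref{eq:psi} stays exact under any pull-back and under dualizing. The first coordinate $\cE\otimes L^{-b}\to\cO_X$ is surjective at $o$.

\subsection{Models}\label{s:models}
The data above, with their stated properties, extend over a ring $\Lambda=\cO_K[1/n_0]$. By a \emph{reduction} $X_p$, $R_p$ we mean the base change along any homomorphism $\Lambda\to\overline{\mathbb F}_p$. Reductions of elements, ideals and bundles keep their names. After enlarging $n_0$, we may assume the following.
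\begin{enumerate}
\item[(a)] Each $X_p$ is a smooth connected surface, and $R_p$ is its section ring with respect to $L$.
\item[(b)] There is an integer $k\geq1$ such that on each $X_p$, the bundle $\cH\otimes L^k$ is globally generated and $L^j$ has no higher cohomology for $j\geq k$. Moreover, $p\geq2k$.
\item[(c)] There is a form $c_0\in A$, non-zero in each reduction, which multiplies $R_p$ into a free $A_p$-submodule of $R_p$.
\end{enumerate}
Here (a) and (b) follow from Serre vanishing over $\Lambda$ and cohomology and base change. For (c), choose homogeneous elements of $R$ which form a basis over the fraction field of $A$, choose $c_0$ multiplying $R$ into their $A$-span, and apply generic freeness.

For a power $q$ of $p$, the superscript $[q]$ on a vector or a matrix means that each entry is raised to the power $q$. For a submodule of a free module, it means that this is done to its generators. The next lemma is the counterpart of Lemma~\ref{L:zero} in prime characteristic.

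\begin{lemma}\label{L:p}
In each reduction, there is a vector $\sigma\in R_p^r$ of forms of degree $bp+k$ such that $\Psi^{[p]}\sigma=0$ and $\sigma_1(o)\neq0$.
\end{lemma}

\begin{proof}
Let $\frob$ be the absolute Frobenius of $X_p$. The Cartier operator gives a surjection $\cH\to\frob^*\cF$; this is the quotient in the conjugate filtration of an abelian scheme \cite[\S2.3]{Ka}. By (b), the bundle $\frob^*\cF\otimes L^k$ is globally generated, and so is its summand $\frob^*\cE\otimes L^k$. Pull back \eqref{eq:psi} by $\frob$ and twist by $L^{bp+k}$. This identifies the sections of $\frob^*\cE\otimes L^k$ with the vectors of degree $bp+k$ killed by $\Psi^{[p]}$. The first coordinate is surjective at $o$, and the assertion follows.
\end{proof}

\subsection{From modules to ideals}\label{s:ideals}
Call a vector in $R^n$ \emph{homogeneous} if its entries are forms of the same degree. Let $M\subset R^n$ be generated by homogeneous vectors, let $u\in R^n$ be homogeneous and let $D$ be a positive integer. Define $g\in R^n$ by
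\[
g_i:=x^{(i-1)D}y^{(n-i)D}\qquad(1\le i\le n).
\]
We say that the ideal $g\cdot M+R_{\geq nD}$ and the element $g\cdot u$ are \emph{associated} to $(M,u,D)$. Here the dot is the standard pairing on $R^n$, and $R_{\geq j}$ is the ideal generated by the forms of degree at least $j$.

\section{Frobenius Closure}\label{s:frob}

\subsection{The ideal $I$ and the element $z$}\label{s:Iz}
Consider the linear system
\begin{equation}\label{eq:system}
\Psi s=0,\qquad s_1+\alpha x+\beta y=h
\end{equation}
in the unknowns $s=(s_1,\dots,s_r)$, $\alpha$ and $\beta$. Put $n:=l+1$ and $D:=e+b+5$, and define
\[
M:=\bigl\{\bigl(\Psi s,\;w^e(s_1+\alpha x+\beta y)\bigr)\bigm| s\in R^r,\ \alpha,\beta\in R\bigr\}\subset R^n,\qquad u:=(0,w^eh).
\]
The factor $w^e$ makes the generators of $M$ homogeneous. Let $I$ and $z$ be associated to $(M,u,D)$. Then $I$ is homogeneous and $\m$-primary. If \eqref{eq:system} has a solution in an algebra $B$ over the model of $R$, then $z\in IB$.

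\begin{lemma}\label{L:koszul}
Let $Y$ be a quasi-compact separated scheme, let $N$ and $P$ be line bundles on $Y$, and let $f_1,f_2$ be sections of $N$ whose common zero scheme $Z$ is affine. If $P$, $P\otimes N^{-1}$ and $P\otimes N^{-2}$ have no higher cohomology, then restriction induces an isomorphism
\[
H^0(Y,P)\big/(f_1,f_2)H^0(Y,P\otimes N^{-1})\cong H^0(Z,P|_Z).
\]
\end{lemma}

\begin{proof}
Both sides compute the hypercohomology in degree zero of the Koszul complex $P\otimes N^{-2}\to(P\otimes N^{-1})^{\oplus2}\to P$, placed in degrees $-2,-1,0$. For the left side, use that its terms are acyclic. For the right side, use that its cohomology sheaves are quasi-coherent $\cO_Z$-modules, and hence are acyclic.
\end{proof}

\begin{proposition}\label{P:frob}
In each reduction, $z^p\in I^{[p]}$.
\end{proposition}

\begin{proof}
Let $\sigma$ be as in Lemma~\ref{L:p}, and let $Z^{[p]}\subset X_p$ be the finite scheme given by $x^p=y^p=0$. By \ref{s:models}(b), Lemma~\ref{L:koszul} applies to $x^p,y^p$ and $P=L^j$ whenever $j\geq 2p+k$. In particular, it applies for $j=3p-k$ and for $j=(b+3)p$.

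By the first case, there is a form $\gamma$ of degree $3p-k$ which restricts to $h^p/\sigma_1$ on the component of $Z^{[p]}$ at $o$, and to zero on the other components. On those other components $h^p$ vanishes too, because $h|_{Z''}=0$. Thus $h^p-\gamma\sigma_1$ vanishes on $Z^{[p]}$. By the second case, there are forms $\alpha,\beta$ such that
\[
\Psi^{[p]}(\gamma\sigma)=0,\qquad\gamma\sigma_1+\alpha x^p+\beta y^p=h^p.
\]
Taking $p$-th roots gives a solution of \eqref{eq:system} in $R_p^{1/p}$. Hence $z\in IR_p^{1/p}$, which is the assertion.
\end{proof}

\section{Elements of Small Order}\label{s:small}

In this section, the base field is an arbitrary algebraically closed field $\Bbbk$ containing $K$.

\subsection{The order function}\label{s:order}
The completion $\Rh=\prod_{j\geq0}H^0(X,L^j)$ is a normal domain. Let $v$ be the valuation which assigns to an element its \emph{order}, the lowest degree of a non-zero component. The residue field of $v$ is $\Bbbk(X)$. For $c\in\Rh^+$, put
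\[
\ord c:=\min_{\tilde v}\tilde v(c)\in\mathbb Q_{\geq0}\cup\{\infty\},
\]
where $\tilde v$ runs over all extensions of $v$ to $\Rh^+$. For a vector, $\ord$ is the minimum over its entries. We have $\ord(c+c')\geq\min\{\ord c,\ord c'\}$ and $\ord(cc')\geq\ord c+\ord c'$, with equality in the latter if $c\in\Rh$.

We use two elementary facts. Let $T$ be a normal domain, let $c\in T^+$, and let $a_1,a_2,\ldots\in T$ be its \emph{coefficients}, by which we mean that its minimal polynomial is $t^d+a_1t^{d-1}+\dots+a_d$.
\begin{enumerate}
\item[(V1)] For any valuation $\nu$ on $T^+$, we have $\nu(c)\geq\min_j\nu(a_j)/j$.
\item[(V2)] If every extension to $T^+$ of a valuation $\nu$ on $T$ takes a value at least $\mu$ on $c$, then $\nu(a_j)\geq j\mu$ for all $j$.
\end{enumerate}
The second holds because $\pm a_j$ is an elementary symmetric function of the conjugates of $c$.

Let $H$ and $H'$ be the divisors of $x$ and $y$ on $X$. The next lemma produces initial forms for elements of $\Rh^+$.

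\begin{lemma}\label{L:initial}
Let $\Theta$ be a matrix of forms of degree $d$, and let $s$ be a non-zero vector over $\Rh^+$. Put $\mu:=\ord s$ and suppose that $\ord(\Theta s)>d+\mu$. Then there exist a finite surjective morphism $\rho\colon Y\to X$ from a normal surface and a non-zero vector $\bar s$ over $\Bbbk(Y)$, such that $(\Theta/x^d)\bar s=0$ and
\[
\dv(\bar s_i)+\mu\rho^*H\geq0
\]
for each non-zero entry $\bar s_i$.
\end{lemma}

\begin{proof}
Choose an extension $\tilde v$ with $\min_i\tilde v(s_i)=\mu$. Define $x^\mu\in\Rh^+$ as a power of a root of $x$ whose index is the denominator of $\mu$. Let $\bar s_i$ be the image of $s_i/x^\mu$ in the residue field of $\tilde v$, which is algebraic over $\Bbbk(X)$. Then $\bar s\neq0$, and our hypothesis gives $(\Theta/x^d)\bar s=0$. Let $Y$ be the normalization of $X$ in the field generated by the $\bar s_i$.

Let $a_j$ be the coefficients of $s_i$. By (V2), $v(a_j)\geq j\mu$. So $\bar s_i$ is a root of the monic polynomial whose coefficients are the residues of the $a_j/(x^\mu)^j$. Such a residue is zero unless $v(a_j)=j\mu$. In that case it is a form of degree $j\mu$ divided by $x^{j\mu}$, and so its divisor is at least $-j\mu H$. Applying the valuation of each prime divisor of $Y$ to this monic equation gives the desired inequality.
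\end{proof}

\begin{corollary}\label{C:order}
Let $s$ be a vector over $\Rh^+$, and let $g$, $n$ and $D$ be as in \ref{s:ideals}.
\begin{enumerate}
\item\label{i:psi} If $\ord(\Psi s)\geq e+b+5$, then $\ord s\geq b+5$.
\item\label{i:g} If $\ord(g\cdot s)\geq nD$, then $\ord s\geq D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\mu:=\ord s$. If either conclusion fails, then Lemma~\ref{L:initial} applies, with $\Theta=\Psi$ or $\Theta=g$, and yields $\rho\colon Y\to X$ and $\bar s$.

In the first case, replace $Y$ by a resolution. The inequalities in the lemma persist, as they concern $\mathbb Q$-Cartier divisors. Thus the $\bar s_i$ are sections of $\cO_Y(\lfloor\mu\rho^*H\rfloor)$. By \eqref{eq:psi}, the vector $\bar s$ is a non-zero section of
\[
\rho^*\cE\otimes\rho^*L^{-b}\otimes\cO_Y(\lfloor\mu\rho^*H\rfloor).
\]
Since $\mu-b<5$, this contradicts Lemma~\ref{L:zero}.

In the second case, let $i$ be the largest index with $\bar s_i\neq0$. Then
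\[
\bar s_i=-\sum_{j<i}\bar s_j\,(y/x)^{(i-j)D}.
\]
As $Z$ and $\rho$ are finite, $\rho^*H$ and $\rho^*H'$ have no common component. Hence all $\bar s_j$ are regular along the components of $\rho^*H'$, and $\bar s_i$ vanishes along $D\rho^*H'$. It follows that $\dv(\bar s_i)+\mu\rho^*H-D\rho^*H'\geq0$. Intersecting with $\rho^*L$ gives $\mu\geq D$, a contradiction.
\end{proof}

\begin{theorem}\label{T:gap}
There is an $\epsilon>0$ such that $\ord c\geq\epsilon$ for every $c\in\Rh^+$ with $cz\in I\Rh^+$.
\end{theorem}

\begin{proof}
By the definition of $I$ and $z$, there exist $s,\alpha,\beta$ over $\Rh^+$ such that the vector
\[
f:=\bigl(-\Psi s,\;w^e(ch-s_1-\alpha x-\beta y)\bigr)
\]
satisfies $\ord(g\cdot f)\geq nD$. By Corollary~\ref{C:order}\eqref{i:g}, we get $\ord f\geq D=e+b+5$. Applying Corollary~\ref{C:order}\eqref{i:psi} to the first $l$ entries of $f$ gives $\ord s\geq b+5$. The last entry then yields
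\begin{equation}\label{eq:ch}
\ord(ch-\alpha x-\beta y)\geq b+5.
\end{equation}

We now change the valuation. For $f=\sum_jf_j\in\Rh$, with $f_j$ of degree $j$, put
\[
v'(f):=\min_j\bigl\{j+(b+4)\mult_o(f_j)\bigr\},
\]
where $\mult_o$ is the order of vanishing at $o$. This is the restriction of a monomial valuation along the embedding $\Rh\to\widehat{\cO}_{X,o}[[t]]$ given by $f\mapsto\sum_j(f_j/w^j)t^j$. We have
\[
v'(h)=b+3,\qquad v'(x)\geq b+5,\qquad v'(y)\geq b+5.
\]
Intersecting with a general hyperplane section through $o$ shows that
\begin{equation}\label{eq:mult}
\mult_o(f_j)\leq j\,(L\cdot L)
\end{equation}
for each non-zero form $f_j$ of degree $j$. Therefore $v\leq v'\leq Cv$ on $\Rh$, with $C:=1+(b+4)(L\cdot L)$.

Let $\tilde v'$ be any extension of $v'$ to $\Rh^+$. Since $v'\geq v$, facts (V1) and (V2) show that $\tilde v'\geq\ord$ on $\Rh^+$. So \eqref{eq:ch} gives $\tilde v'(ch)\geq b+5$, whence $\tilde v'(c)\geq2$. By (V2), the coefficients of $c$ satisfy $v'(a_j)\geq2j$, and thus $v(a_j)\geq2j/C$. By (V1), we conclude that $\ord c\geq2/C$.
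\end{proof}

The following corollary removes the dependence on the valuation, and allows us to change the ring.

\begin{corollary}\label{C:transfer}
Let $T=\prod_{j\geq0}T_j$ be the completion of a normal graded domain which is finitely generated over $T_0$, a field or a complete discrete valuation ring. Let $J\subset T$ be an ideal and let $\zeta\in T$. Suppose that for each finite subset of $T$, there is a homomorphism $\theta\colon T\to\Rh$ which preserves the orders of its elements and satisfies $\theta(J)\subset I\Rh$ and $\theta(\zeta)=z$. Then $\zeta\notin J^\dagger$, for any choice of valuation.
\end{corollary}

\begin{proof}
The ring $T$ is normal by excellence. Suppose that $c\in T^+$ satisfies $c\zeta\in JT^+$. Choose $\theta$ preserving the orders of the coefficients $a_j$ of $c$, and extend it to a homomorphism $T^+\to\Rh^+$. Every conjugate $c'$ of $c$ also satisfies $c'\zeta\in JT^+$, so that $\ord\theta(c')\geq\epsilon$ by Theorem~\ref{T:gap}. Hence $\theta(a_j)$, and therefore $a_j$, has order at least $j\epsilon$.

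Let $\nu$ be a valuation as in the definition of dagger closure. Choose homogeneous generators $f_i$ of positive degree for the graded algebra, and put $\kappa:=\min_i\nu(f_i)/\deg f_i>0$. An element of $T$ of order $d$ is a $T$-linear combination of monomials in the $f_i$ of degree at least $d$, and so has value at least $\kappa d$. By (V1), $\nu(c)\geq\kappa\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:A}}
Take $\Bbbk=\mathbb C$. By Proposition~\ref{P:frob}, the element $z$ lies in $IR_p^+$ and in the tight closure of $IR_p$, for every reduction. By definition, it then lies in $I\mathcal B(R_\m)$ and in the equational and generic tight closures of $I$. Generic tight closure is contained in non-standard tight closure \cite{SchNS}. The second assertion is Corollary~\ref{C:transfer} with $\theta$ the identity.\qed

\subsection{Proof of Theorem~\ref{T:B}}
Let $S$ be the given domain, $d$ its dimension and $F$ a coefficient field. Let $\Bbbk$ be an algebraic closure of $F$, and embed $K$ in it. Let $T$ be the completion of the section ring over the compositum $FK$, with variables $t_4,\dots,t_d$ of degree one adjoined. Put
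\[
J_0:=IT+(t_4^{nD},\dots,t_d^{nD})T.
\]
For $\alpha_i\in\Bbbk$, the substitution $t_i\mapsto\alpha_ix$ defines a homomorphism $T\to\Rh$ which fixes $z$ and maps $J_0$ into $I\Rh$. The image of a non-zero homogeneous element is a non-zero vector-valued polynomial in the $\alpha_i$. Hence a general substitution preserves the orders of finitely many given elements, and $z\notin J_0^\dagger$ by Corollary~\ref{C:transfer}.

Both $S$ and $T$ are finite over a power series ring in $d$ variables over $F$, so we may identify $S^+$ with $T^+$. The subring $S'$ generated by $S$ and $T$ is a complete local domain, finite over both. The ideal $J:=J_0S'$ is primary to its maximal ideal, and $z\notin J^\dagger$ because $(S')^+=T^+$. On the other hand, $S'$ is an algebra over the section ring over $K$. This is an affine $\mathbb Q$-algebra, in which $z\in I^*$ by Proposition~\ref{P:frob}. So $z$ lies in the equational tight closure of $J$.\qed

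\section{Mixed Characteristic}\label{s:mixed}

In this section the Cartier operator is replaced by the logarithmic differentials of $p$-power torsion points. These are the sections which also define the Hodge-Tate period map of \name{Scholze} \cite{Scholze}.

\subsection{The setting}\label{s:setting}
An abelian variety with complex multiplication has ordinary reduction above almost all primes which split completely in its complex multiplication algebra. So for infinitely many $p$, there is a prime of $\Lambda$ above $p$ at which $\cA_o$ has ordinary reduction. Fix such a prime. In this section, $X$ and the other data denote the base change of the model to the completion $\widehat\Lambda$ at this prime. Put
\[
T:=\prod_{j\geq0}H^0(X,L^j),
\]
a complete normal local domain of dimension four. Let $X^+$ be the normalization of $X$ in an algebraic closure of its function field, and let $X^+_m\subset X^+$ be the subscheme defined by $p^m$. We use two theorems of \name{Bhatt} \cite{Bh}; for the first, see also \cite[Proposition 4.2]{BMP}.
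\begin{enumerate}
\item[(B1)] We have $H^i(X_1^+,L^j)=0$ for all $i>0$ and $j\geq0$.
\item[(B2)] Every system of parameters of $T/p^mT$ is a regular sequence on $T^+/p^mT^+$.
\end{enumerate}
Since $X^+$ has no $p$-torsion, (B1) holds for every $X_m^+$ by induction on $m$.

\begin{lemma}\label{L:dlog}
For each $m\geq1$, there are finitely many vectors $\sigma^{(i)}\in H^0(X_m^+,L^b)^r$ with $\Psi\sigma^{(i)}=0$, whose first entries generate $L^b$ at every point of $X_m^+$ lying above the section $o$.
\end{lemma}

\begin{proof}
Let $G$ be the pull-back to $X^+$ of the finite flat group scheme $\cA[p^m]$. Its module of invariant differentials is the pull-back of $\cF/p^m\cF$. A section of the Cartier dual $G^\vee$ is a character $\chi\colon G\to\mathbb G_m$, and gives an element
\[
\chi^*(dt/t)\in H^0(X_m^+,\cF).
\]
There are only finitely many such sections, since each is determined by its generic value.

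Every point of $G^\vee$ lies on one of them. Indeed, by flatness it lies in the closure of a point of the generic fiber. This closure is finite and birational over the normal scheme $X^+$, because the function field is algebraically closed. Hence it is a section.

Let $\xi\in X_m^+$ lie above $o$. Its residue field is algebraically closed and $\cA_\xi$ is ordinary. So $G_\xi$ is a product of copies of $\mu_{p^m}$ and $\mathbb Z/p^m$, and its invariant differentials are spanned by the logarithmic differentials of its characters. We have just seen that all these characters extend over $X^+$. Thus the sections $\chi^*(dt/t)$ generate $\cF$ at $\xi$. Project them to $\cE$ and apply \eqref{eq:psi}, twisted by $L^b$. As the first coordinate is surjective along $o$, this gives the required vectors.
\end{proof}

\subsection{Proof of Theorem~\ref{T:C}}
Put $J:=IT$ and let $\Bbbk$ be an algebraic closure of the fraction field of $\widehat\Lambda$. The inclusion of $T$ in the completed section ring over $\Bbbk$ preserves orders. Hence $z\notin J^\dagger$ by Corollary~\ref{C:transfer}.

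Fix $m$ and put $\Gamma:=\bigoplus_{j\geq0}H^0(X_m^+,L^j)$. The zero scheme of $x,y$ on $X_m^+$ is affine. It is the disjoint union of the preimages of $Z'$ and $Z''$. On the first of these, the $\sigma_1^{(i)}$ generate $L^b$, so that $h$ is a combination of them with coefficients that are sections of $L^3$. On the second, $h$ is zero. By (B1), Lemma~\ref{L:koszul} applies to $x,y$ with $P=L^3$ and with $P=L^{b+3}$. As in the proof of Proposition~\ref{P:frob}, we obtain $\gamma_i,\alpha,\beta\in\Gamma$ with
\[
\sum_i\gamma_i\sigma_1^{(i)}+\alpha x+\beta y=h.
\]
Thus \eqref{eq:system} has a solution in $\Gamma$, with $s=\sum_i\gamma_i\sigma^{(i)}$.

Let $U$ be the complement of $V(x,y,w)$ in $\Spec T^+$. There is a natural dominant morphism $U\to X$, along which $L$ is canonically trivial. It lifts to $X^+$, since $U$ is normal with algebraically closed function field. Pulling back sections gives a homomorphism
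\[
\Gamma\longrightarrow H^0(U,\cO_U/p^m\cO_U)
\]
of algebras over the section ring. By (B2), the local cohomology of $T^+/p^mT^+$ with support in $(x,y,w)$ vanishes in degrees zero and one. So the target is $T^+/p^mT^+$. Therefore \eqref{eq:system} has a solution in this ring, and $z\in(J,p^m)T^+$.\qed

\section{Canonical Modules of Alterations}\label{s:canonical}

We return to the base field $\mathbb C$. The example in this section is the Serre dual of the previous one.

\subsection{The ideal $I'$ and the element $z'$}
Put $a:=b+e+3$ and $\mathfrak a:=(x^a,y^a,w^a)R$. Let $M'\subset R^r$ be generated by $\mathfrak aR^r$ and the rows of $\Psi$. Put
\[
u':=\bigl((xy)^{a-1}w^{a-b-1},0,\dots,0\bigr),
\]
a homogeneous vector of degree $t_0:=3a-b-3=2a+e$. Let $I'$ and $z'$ be associated to $(M',u',3a)$ as in \ref{s:ideals}. Theorem~\ref{T:D} is the combination of the next two propositions.

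\begin{proposition}\label{P:omega}
We have $z'\in(I'R_\m)^\omega$.
\end{proposition}

\begin{proof}
Let $Y\to\Spec R_\m$ be a regular alteration and put $V:=\Gamma(Y,\omega_Y)$. Write $M'V$ for the image of $M'\otimes_RV$ in $V^r$. It suffices to show that $u'V\subset M'V$, for we can then pair with $g$.

Let $W$ be the base change to $R_\m$ of the resolution $\Spec_X\bigoplus_{j\geq0}L^j\to\Spec R$. It contains $X$ as its zero section, with conormal bundle $L$, and the ideal of $X$ is generated by $x,y,w$. The module $V$ does not change if we replace $Y$ by a higher regular birational model. So we may assume that $Y\to\Spec R_\m$ factors through a morphism $\rho\colon Y\to W$, and that $E:=\rho^*X=\sum_im_iY_i$ has simple normal crossing support. The $Y_i$ are smooth projective surfaces.

We filter $V$ by multiplier modules. Let $1/\delta$ be a common multiple of the $m_i$. For $t\in\delta\mathbb Z$, put
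\[
\cV_t:=\omega_Y(-\lfloor tE\rfloor),\qquad V_t:=\Gamma(Y,\cV_t),\qquad\cG_t:=\rho_*\cV_{t-\delta}/\rho_*\cV_t.
\]
A form of degree $j$ multiplies $V_t$ into $V_{t+j}$. Each $\cG_t$ is a coherent sheaf on $X$, and $\cG_{t+1}=\cG_t\otimes L$. By relative Kawamata-Viehweg vanishing \cite[Theorem 1-2-3]{KMM}, for $i>0$ we have $R^i\rho_*\cV_t=0$ for all $t$, and $H^i(Y,\cV_t)=0$ for $t\geq0$. Consequently,
\begin{equation}\label{eq:graded}
H^0(X,\cG_t)=V_{t-\delta}/V_t\quad\text{and}\quad H^i(X,\cG_t)=0\qquad(i>0,\ t>0).
\end{equation}

We claim that
\begin{equation}\label{eq:h2}
H^2(X,\cG_t\otimes\cE^\vee)=0\qquad(t>-5).
\end{equation}
The divisor $\lfloor tE\rfloor-\lfloor(t-\delta)E\rfloor$ is the reduced sum of those $Y_i$ for which $tm_i\in\mathbb Z$. For each of these which dominates $X$, let $\rho_i\colon Y_i\to X$ be the induced map, and consider the subsheaf
\[
\cP_i:=\cV_t(Y_i)/\cV_t=\omega_{Y_i}\otimes N_i^{-1},\qquad N_i:=\cO_Y(\lfloor tE\rfloor)|_{Y_i},
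\]
of $\cV_{t-\delta}/\cV_t$. The map $\bigoplus_i\rho_{i*}\cP_i\to\rho_*(\cV_{t-\delta}/\cV_t)=\cG_t$ is an isomorphism at the generic point of $X$. So it is surjective on $H^2$ after tensoring with $\cE^\vee$. We have
\[
N_i\equiv-t\rho_i^*L-\Delta_i,
\]
where $\Delta_i$ is the restriction of $tE-\lfloor tE\rfloor$. This is an effective divisor with simple normal crossing support and coefficients less than one. Hence $R^1\rho_{i*}\cP_i=0$, again by Kawamata-Viehweg vanishing. It follows that
\[
H^2(X,\rho_{i*}\cP_i\otimes\cE^\vee)=H^2(Y_i,\cP_i\otimes\rho_i^*\cE^\vee)\cong H^0(Y_i,\rho_i^*\cE\otimes N_i)^\vee.
\]
The last group vanishes by Lemma~\ref{L:zero}, and \eqref{eq:h2} follows.

Now let $t>t_0$. Since $x^a,y^a,w^a$ have no common zero on $X$, their Koszul complex
\[
0\to\cG_{t'-3a}\to\cG_{t'-2a}^{\oplus3}\to\cG_{t'-a}^{\oplus3}\to\cG_{t'}\to0
\]
is exact for all $t'$. For $t'>2a$, it yields by \eqref{eq:graded} an isomorphism
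\[
H^0(X,\cG_{t'})\big/(x^a,y^a,w^a)H^0(X,\cG_{t'-a})\cong H^2(X,\cG_{t'-3a}),
\]
compatible with multiplication by forms. Apply this with $t'=t$ and $t'=t-e$. The quotient of $H^0(X,\cG_t)^r$ by the multiples of the generators of $M'$ is then identified with the cokernel of the map
\[
H^2(X,\cG_{t-3a-e})^l\longrightarrow H^2(X,\cG_{t-3a})^r
\]
given by the transpose of $\Psi$. By the dual of \eqref{eq:psi} and the right exactness of $H^2$, this cokernel is $H^2(X,\cG_{t-3a+b}\otimes\cE^\vee)$. It vanishes by \eqref{eq:h2}, because $t-3a+b>-3$. We have shown that
\begin{equation}\label{eq:step}
V_{t-\delta}^r\subset M'V+V_t^r\qquad(t>t_0).
\end{equation}

Finally, $x^a,y^a,w^a$ generate $\cO_Y(-aE)$, so there is an exact Koszul complex
\[
0\to\cV_0\to\cV_a^{\oplus3}\to\cV_{2a}^{\oplus3}\to\cV_{3a}\to0.
\]
Its terms are acyclic, whence $V_{3a}\subset\mathfrak aV$. Applying \eqref{eq:step} finitely many times, we obtain
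\[
u'V\subset V_{t_0}^r\subset M'V+V_{3a}^r\subset M'V.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:nottight}
Put $\eta:=1/(4(L\cdot L))$. In each reduction with $\eta p\geq\deg c_0$, and for each power $q\geq p$ of $p$, the ideal $(I'^{[q]}:z'^q)$ contains no non-zero form of degree less than $\eta q$. In particular, $z'$ is not in the tight closure of $I'$, either in $R_p$ or in its localization at $\m$.
\end{proposition}

\begin{proof}
Suppose that $c\neq0$ is a form of degree less than $\eta q$ with $cz'^q\in I'^{[q]}$. Put $D':=3a$. The vector $cu'^{[q]}$ has degree less than $qD'$, so that $cz'^q$ has degree less than $qrD'$. Therefore the generators of $R_{\geq rD'}$ do not contribute. We get $g^{[q]}\cdot f=0$, where $f$ is homogeneous of degree less than $qD'$ and is congruent to $cu'^{[q]}$ modulo $M'^{[q]}$. Since $y,x$ is a regular sequence in the normal ring $R_p$, the last non-zero entry of $f$ would be divisible by $y^{qD'}$. This is impossible for degree reasons, so $f=0$ and $cu'^{[q]}\in M'^{[q]}$.

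Let $\sigma$ be as in Lemma~\ref{L:p}. The vector $\sigma^{[q/p]}$ pairs to zero with the rows of $\Psi^{[q]}$. Pairing it with $cu'^{[q]}$, we find
\[
c\,\sigma_1^{q/p}\,(xy)^{(a-1)q}w^{(a-b-1)q}\in(x^{aq},y^{aq},w^{aq})R_p.
\]
By \ref{s:models}(c), multiplying by $c_0$ turns this into a relation in a free $A_p$-module, where we can cancel the monomial. Hence
\[
c_0c\,\sigma_1^{q/p}\in(x^q,y^q,w^{(b+1)q})R_p.
\]
We have $\deg(c_0c)<2\eta q\leq q/2$ and $\deg\sigma_1^{q/p}=bq+kq/p\leq bq+q/2$. So the element on the left has degree less than $(b+1)q$, and lies in $(x^q,y^q)R_p$. Since $\sigma_1(o)\neq0$, we get $\mult_o(c_0c)\geq q$. But \eqref{eq:mult} also holds on $X_p$, and gives $\mult_o(c_0c)<q/2$. This contradiction proves the first assertion.

The ideals $(I'^{[q]}:z'^q)$ are homogeneous and $\m$-primary, and we have shown that their initial degrees tend to infinity. Hence no non-zero element of $R_p$, or of its localization, lies in them for all large $q$.
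\end{proof}

\end{document}
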